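\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{prop}[subsection]{Proposition}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem*{firstthm}{Theorem 1}
\newtheorem*{secondthm}{Theorem 2}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\PMod}{\mathrm{PMod}}

\title[Automorphisms of surface braid groups]{Free Normal Subgroups and Automorphisms of Surface Braid Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Irmak, Ivanov and McCarthy that automorphisms of surface braid groups on at least three strings come from homeomorphisms. It rests on the observation that the image of a point-pushing subgroup under an automorphism is a free group which meets every abelian subgroup of maximal rank. The proof includes the case of pure braids on the torus, and uses no Thurston theory, complexes of curves, or cohomology.
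\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

Let $S$ be a closed connected oriented surface of genus $g$, and let $R$ be the complement in $S$ of $n$ distinct points $x_1,\dots,x_n$, the {\it punctures}. We write $\Mod_R$ and $\Mod_S$ for the {\it mapping class groups} of these surfaces, and $\Mod^*_R$ for the {\it extended} mapping class group of $R$, in which homeomorphisms may reverse orientation.

Filling in the punctures gives a homomorphism $\Mod_R\to\Mod_S$. Its kernel is the {\it braid group} $B=\Mod_R(S)$. The elements of $B$ which fix every puncture form the {\it pure braid group} $P=\PMod_R(S)$. Both groups are normal in $\Mod^*_R$, and $B/P$ is the group of all permutations of the punctures. For $g\ge2$, the groups $B$ and $P$ are the fundamental groups of the spaces of unordered and ordered configurations of $n$ points on $S$. For $g=1$ they are the quotients of those groups by their centers. We call an automorphism of $B$ or $P$ {\it geometric} if it has the form $[H]\mapsto[K\circ H\circ K^{-1}]$ for some homeomorphism $K:R\to R$.

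Our purpose is to give an elementary proof of the two main results of Irmak, Ivanov and McCarthy \cite{iim}.

\begin{firstthm}
If $g\ge1$ and $n\ge3$, then every automorphism of the pure braid group $\PMod_R(S)$ is geometric.
\end{firstthm}

\begin{secondthm}
If $g\ge2$ and $n\ge3$, or if $g=1$ and $n\ge4$, then every automorphism of the braid group $\Mod_R(S)$ is geometric.
\end{secondthm}

In \cite{iim}, Theorem 2 is stated for $g\ge2$. The additional cases require no additional argument here.

We keep the general plan of \cite{iim}. The braids obtained by pushing the single puncture $x_i$ form a free normal subgroup $U_i$ of $P$, called a {\it surface subgroup}. One shows first that automorphisms permute the surface subgroups, and second that they respect the loops around punctures in these subgroups. The Dehn--Nielsen--Baer theorem and a formal argument then finish the proof. The difficulty lies in the first two steps.

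Irmak, Ivanov and McCarthy carry out these steps by using Thurston's theory to characterize several types of braids, and their numbers of strings, in terms of centralizers. An \cite{a} extended this method to punctured surfaces. Kida and Yamagata \cite{ky} used complexes of curves to treat subgroups of finite index when $g,n\ge2$. The simplest earlier proof that we know of is due to Chen \cite{c}, and applies when $g\ge2$. For the first step, she computes cup products in configuration spaces from Totaro's spectral sequence, deduces a classification of homomorphisms to surface groups, and then classifies surjections between pure braid groups by induction. For the second, she uses the theorems of Kra and of Handel and Thurston on pseudo-Anosov maps. Both \cite{iim} and \cite{c} pass from $P$ to $B$ by quoting Ivanov's theorem \cite{i} that $P$ is characteristic in $B$. Related forms of the first step appear in work of Chen and Salter \cite{cs} and, in anabelian geometry, in \cite{mt} and \cite{hmm}. These papers contain much that we do not reprove.

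Our argument for the first step is a comparison of ranks. Pushing the punctures around parallel circles gives a free abelian subgroup $A$ of $P$ which is too large to embed in $P/U_i$. So the image $N$ of $U_i$ under an automorphism contains a nontrivial element of $A$. Unless this element pushes a single puncture, it yields two commutators in $N$ with disjoint supports, which is impossible in a free group. (Three punctures on the torus leave no room for this, and take one more paragraph.) It follows quickly that $N$ is a surface subgroup. The same argument shows that $P$ is characteristic in $B$, so we do not need \cite{i}.

For the second step, we note that $U_i\cap U_j$ is the normal closure in $U_i$ of a loop around $x_j$. By a classical theorem of Magnus, this subgroup determines the loop up to conjugation and inversion.

Abelian subgroups of maximal rank have been a standard tool in this subject since \cite{blm}. Taking commutators to find elements of small support in a normal subgroup is also a familiar device; see, for example, \cite{bm}. Our paragraph on the three-punctured torus is an argument with commuting elements of the kind used in \cite[Section 5]{cs}. What we believe to be new is the use of ranks to locate the surface subgroups, and the use of Magnus's theorem for the second step.

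The paper is arranged as follows. Section \ref{sec:preliminaries} states the three classical theorems that we use. Section \ref{sec:spins} describes the group $A$. Section \ref{sec:free} contains the comparison of ranks, and Section \ref{sec:invariance} applies it to automorphisms. Theorems 1 and 2 are proved in Section \ref{sec:mainresults}.

\section{Preliminaries}
\label{sec:preliminaries}

From now on $g\ge1$ and $n\ge3$. We write $[u,v]=uvu^{-1}v^{-1}$, and put
\[
r=n\quad\text{if } g\ge2,\qquad\qquad r=n-1\quad\text{if } g=1.
\]

Let $P_k$ denote the pure braid group defined with $k$ punctures, so that $P=P_n$. The group $P_0$ is trivial, and so is $P_1$ when $g=1$ \cite[Section 2.2]{fm}. If $S\setminus\{x_1,\dots,x_{k-1}\}$ has negative Euler characteristic, we have the {\it Birman exact sequence} (\cite{b}, \cite[Section 4.2]{fm})
\begin{equation}
1\to\pi_1(S\setminus\{x_1,\dots,x_{k-1}\},x_k)\to P_k\to P_{k-1}\to1 .
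\label{eq:birman}
\end{equation}
The injection pushes $x_k$ along a loop, and the surjection fills in $x_k$.

Accordingly, the kernel $U_i$ of the map $P\to P_{n-1}$ which fills in $x_i$ is identified with the nonabelian free group $\pi_1(R\cup\{x_i\},x_i)$. We use the same letter for a loop and for the braid which it defines. This braid is supported in an arbitrarily small neighborhood of the loop, so disjoint loops commute. If a homeomorphism of $R$ takes $x_i$ to $x_j$, then conjugation by it takes $U_i$ onto $U_j$, by the induced map of fundamental groups.

A {\it loop around $x_j$} is one which follows a path to a point near $x_j$, circles $x_j$ once in either direction, and returns along the same path. Any two such elements of $U_i$ are conjugate in $U_i$ up to inversion.

\begin{prop}
\label{prop:basic}
\mbox{}
\begin{itemize}
\item[(a)] $P$ is generated by $U_1,\dots,U_n$.
\item[(b)] $P_{n-1}$ is torsion free and has no subgroup isomorphic to $\Z^r$.
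\item[(c)] For $j\ne i$, the group $U_i\cap U_j$ is the normal closure in $U_i$ of any loop around $x_j$. Consequently, the groups $U_i\cap U_j$ with $j\neq i$ together generate the kernel of $U_i\to\pi_1(S,x_i)$, and $U_i\not\subset U_j$.
\end{itemize}
\end{prop}

\begin{proof}
Part (a) follows from \eqref{eq:birman} by induction, since a loop based at $x_i$, $i<k$, can be moved off $x_k$.

By \eqref{eq:birman}, $P_{n-1}$ has a normal series with $r-1$ factors, each a free group or the fundamental group of a closed orientable surface of genus at least $2$. In these factors every abelian subgroup is trivial or infinite cyclic. This gives (b).

As $n\ge3$, the surface $R\cup\{x_i,x_j\}$ has negative Euler characteristic, so its fundamental group at $x_i$ embeds in $P/U_j$. Hence $U_i\cap U_j$ is the kernel of $\pi_1(R\cup\{x_i\},x_i)\to\pi_1(R\cup\{x_i,x_j\},x_i)$, and (c) follows from van Kampen's theorem.
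\end{proof}

Besides \eqref{eq:birman} and basic facts about Dehn twists and free groups, we need two theorems. They are used only in Section \ref{sec:mainresults}.

\begin{thm}[Magnus \cite{ma}; see {\cite[Proposition II.5.8]{ls}}]
\label{thm:magnus}
If two elements $u$ and $v$ of a free group have the same normal closure, then $v$ is conjugate to $u$ or to $u^{-1}$.
\end{thm}

\begin{thm}[Dehn--Nielsen--Baer]
\label{thm:dnb}
Suppose that an automorphism of $\pi_1(R\cup\{x_1\},x_1)$ takes, for each $j\ne1$, a loop around $x_j$ to a loop around $x_j$. Then it is induced by a homeomorphism of $R\cup\{x_1\}$ fixing $x_1$, and this homeomorphism is unique up to isotopies fixing $x_1$.
\end{thm}

The version without a base point is \cite[Theorem 8.8]{fm}. The version above follows from it and the Birman exact sequence, because pushing $x_1$ realizes each inner automorphism exactly once.

\section{Spins and bands}
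\label{sec:spins}

In this section, we describe the braids on which we shall test an automorphism. By a {\it spin of $x_i$} we mean an element of $U_i$ given by a simple loop which does not separate $S$. (The word is taken from \cite{b}, but we reserve it for nonseparating loops.) The first part of the next proposition is a standard relation among surface braids.

\begin{prop}
\label{prop:spins}
\mbox{}
\begin{itemize}
\item[(a)] A normal subgroup of $P$ which contains a spin of $x_i$ contains $U_i\cap U_j$ for all $j\ne i$.
\item[(b)] The spins of $x_i$ generate $U_i$.
\end{itemize}
\end{prop}

\begin{proof}
Let $a$ be a spin of $x_i$. Since $a$ does not separate, there is a simple loop $b\in U_j$ which crosses it exactly once. Pushing $x_j$ along $b$ drags a short arc of $a$ ahead of $x_j$. Thus $bab^{-1}$ is the loop obtained from $a$ by inserting, at the crossing point, a detour which runs along $b$, circles $x_j$ once, and comes back. So $[b,a]\in U_i$ is a loop around $x_j$, and (a) follows from Proposition \ref{prop:basic}(c).

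The subgroup generated by the spins of $x_i$ is normal in $P$. By (a) and Proposition \ref{prop:basic}(c), it contains the kernel of $U_i\to\pi_1(S,x_i)$. It maps onto $\pi_1(S,x_i)$, whose standard generators are simple and nonseparating. This proves (b).
\end{proof}

If $g\ge2$, a {\it band} is an embedded annulus $[0,n]\times S^1$ in $S$ with connected complement, and we put $I=\{0,1,\dots,n\}$. If $g=1$, a {\it band} is an identification of $S$ with $(\Rr/n\Z)\times S^1$, we put $I=\Z/n\Z$, and all indices are read modulo $n$. In both cases we require that
\[
x_i=(i-\tfrac12,\,*),\qquad 1\le i\le n,
\]
where $*$ is a fixed point of $S^1$. Note that $I$ has $r+1$ elements.

Given a band, let $T_i$, for $i\in I$, be the Dehn twist about the circle $C_i=\{i\}\times S^1$. The {\it spins of the band} are the braids
\[
a_i=T_iT_{i-1}^{-1},\qquad 1\le i\le n.
\]
Here $a_i$ is the spin of $x_i$ along the circle $\{i-\frac12\}\times S^1$, suitably directed \cite[Section 4.2]{fm}. The circles $C_i$ are disjoint, essential, and pairwise nonisotopic in $R$, so the $T_i$ form a basis of a free abelian group \cite[Section 3.3]{fm}. Therefore
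\[
A=\langle a_1,\dots,a_n\rangle=\Big\{\prod_{i\in I}T_i^{e_i}\ :\ \sum_{i\in I}e_i=0\Big\}\cong\Z^r ,
\]
and, as $n\ge3$, any two of the $a_i$ generate $\Z^2$.

\begin{prop}
\label{prop:bands}
Up to inversion, every spin of $x_i$ is the spin $a_i$ of some band. The $n$ spins of a band are conjugate in $B$.
\end{prop}

\begin{proof}
Finitely many points in the complement of a nonseparating circle can be moved to any other positions in this complement by an isotopy of $S$ which fixes the circle. For the first statement, choose coordinates in which the given loop is $\{i-\frac12\}\times S^1$, and correct them by such an isotopy so that the other punctures are in the required positions. For the second, slide the based loop $a_i$ onto $a_j$ by an isotopy of $S$, and then move the other $n-1$ points onto the punctures different from $x_j$.
\end{proof}

\section{Free normal subgroups}
\label{sec:free}

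In this section, we prove the proposition on which both theorems rest. It will be applied to the images of $P$ and $U_k$ under an automorphism.

\begin{prop}
\label{prop:key}
Let $G$ be a subgroup of finite index in $B$, and let $N$ be a free normal subgroup of $G$ with $G/N\cong P_{n-1}$. If $(g,n)=(1,3)$, assume that $G=P$. Then, for every band, $N$ contains a nontrivial power of one of the spins $a_1,\dots,a_n$.
\end{prop}

\begin{proof}
We first choose, for each $i\in I$, a loop $t_i$ which meets $C_i$ and no other $C_j$. If $g=1$, or if $0<i<n$, let $t_i\in U_i$ be the loop around $x_{i+1}$ which follows the segment $[i-\frac12,i+\frac12]\times\{*\}$.

If $g\ge2$, we also need $t_0$ and $t_n$. The complement of the band is connected and has positive genus, so it contains an annulus which does not separate it. Call the boundary circles of this annulus $D_0$ and $D_n$. Outside the band and the annulus, choose disjoint arcs from $(0,*)$ to $D_0$ and from $(n,*)$ to $D_n$. Prolong them along $[0,n]\times\{*\}$ to $x_1$ and to $x_n$, respectively. Let $t_0\in U_1$ and $t_n\in U_n$ be the loops which follow these arcs, go once around $D_0$ and $D_n$, and return. In this case we also put $a_0=a_1^{-1}=T_0T_1^{-1}$.

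For $i\in I$, let $F_i=\langle a_i,t_i\rangle$. Then:
\begin{itemize}
\item[(i)] $t_i$ commutes with $T_j$ for all $j\ne i$;
\item[(ii)] $F_i$ commutes with $F_j$ if $i$ and $j$ are neither equal nor consecutive;
\item[(iii)] $F_i$ is freely generated by $a_i$ and $t_i$.
\end{itemize}
Statements (i) and (ii) hold because the curves involved are disjoint. For (iii), note that $a_i$ and $t_i$ lie in one surface subgroup, which is free. So it suffices to check that they are independent in its abelianization. If $t_i$ is a loop around a puncture, it is nonzero in $H_1(R\cup\{x_i\})$, as $n\ge3$, and it vanishes in $H_1(S)$, while $a_i$ does not. In the two other cases $a_i$ and $t_i$ are already independent in $H_1(S)$, since $C_0\cup D_0$ does not separate $S$.

\smallskip
{\it Suppose that $(g,n)\ne(1,3)$.} The group $A\cap G\cong\Z^r$ does not embed in $G/N$, by Proposition \ref{prop:basic}(b). So $N$ contains an element
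\[
w=\prod_{i\in I}T_i^{e_i}\ne1,\qquad\text{with }\sum_{i\in I} e_i=0 .
\]
Choose $m>0$ so that $t_i^m\in G$ for all $i$, and put $u_i=[w,t_i^m]\in N$. The twist $T_i$ does not occur in $a_i^{-e_i}w$, so (i) gives
\[
u_i=[a_i^{e_i},t_i^m]\in F_i .
\]
By (iii), $u_i\ne1$ whenever $e_i\ne0$.

Let $i$ and $j$ be distinct indices with $e_i\ne0$ and $e_j\ne0$. If they are not consecutive, then $F_i$ and $F_j$ commute, and $F_i\cap F_j$ is trivial because it is central in $F_i$. Then $u_i$ and $u_j$ generate $\Z^2$ in the free group $N$, which is absurd. Hence any two indices with nonzero exponent are consecutive. Since $I\ne\Z/3\Z$, there are at most two such indices. The exponents have sum zero, so $w=T_i^{e}T_{i-1}^{-e}=a_i^e$ for some $i$ and some $e\ne0$.

\smallskip
{\it Suppose that $(g,n)=(1,3)$.} Now $P/N\cong P_2$ is free of rank $2$, by \eqref{eq:birman}. Let $\rho:P\to P/N$ be the quotient map, and assume that $\rho(a_i)\neq1$ for all $i$. In a free group, commuting nontrivial elements have the same centralizer, and it is cyclic. Let $Z$ be the common centralizer of the $\rho(a_i)$. By (i), $t_i$ commutes with $a_{i-1}$, so $\rho(t_i)\in Z$ for all $i$.

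Let $b_i\in U_i$ be obtained by moving the circle $(\Rr/3\Z)\times\{*\}$ slightly off itself everywhere except at $x_i$. Then $b_i$ commutes with $t_{i+1}$. Also $a_i$, $b_i$ and $t_i$ generate $U_i$, since $a_i$ and $b_i$ cut $S$ into a square containing two punctures, and $t_i$ encloses one of them. The group $\rho(U_i)$ is a nontrivial normal subgroup of a nonabelian free group, so it is not cyclic. Hence $\rho(b_i)\notin Z$. As $\rho(b_i)$ commutes with $\rho(t_{i+1})\in Z$, we conclude that $\rho(t_{i+1})=1$.

This holds for all $i$. By Proposition \ref{prop:basic}(c), $N$ contains $U_1\cap U_2$ and $U_3\cap U_1$, and so $\rho(U_1)$ is a quotient of $\pi_1(S)=\Z^2$. Being free, it is then cyclic, a contradiction.
\end{proof}

\section{Invariance of surface subgroups and of pure braids}
\label{sec:invariance}

We now apply Proposition \ref{prop:key}, first to automorphisms of $P$ and then to automorphisms of $B$.

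\begin{prop}
\label{prop:permutes}
Every automorphism $\chi$ of $P$ permutes $U_1,\dots,U_n$.
\end{prop}

\begin{proof}
Let $N=\chi(U_k)$. Then $N$ is free, and $P/N\cong P_{n-1}$ is torsion free. By Proposition \ref{prop:key}, $N$ contains one of the spins of every band.

Suppose that $N$ contains a spin $a$ of $x_i$ and also a spin of another puncture $x_j$. Let $x_l$ be a third puncture. Since $a$ does not separate $S$, there is a loop $z\in U_j$ around $x_l$ which is disjoint from $a$. By Proposition \ref{prop:spins}(a), $z\in N$. The braids $a$ and $z$ commute, and $z$ has infinite order. No nontrivial power of $a$ lies in $U_j$, by Proposition \ref{prop:basic}(c), because $a$ has infinite order in $\pi_1(S,x_i)$. So $a$ and $z$ generate $\Z^2$ in $N$, which is impossible.

Thus all the spins in $N$ are spins of one puncture $x_i$, and $N$ contains the spin $a_i$ of every band. By Propositions \ref{prop:bands} and \ref{prop:spins}(b), $U_i\subset\chi(U_k)$. The same argument for $\chi^{-1}$ gives an index $j$ with $U_j\subset\chi^{-1}(U_i)\subset U_k$. By Proposition \ref{prop:basic}(c), $j=k$, and so $\chi(U_k)=U_i$.
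\end{proof}

For $g\ge2$, the next statement is due to Ivanov \cite{i}; see also \cite{a}.

\begin{prop}
\label{prop:characteristic}
If $(g,n)\ne(1,3)$, then $\chi(P)=P$ for every automorphism $\chi$ of $B$.
\end{prop}

\begin{proof}
The group $B$ acts by conjugation on the $n$ distinct subgroups $U_k$, and the kernel of this action is $P$. Hence it acts on the $n$ subgroups $N_k=\chi(U_k)$ with kernel $\chi(P)$.

Fix a band. By Proposition \ref{prop:key} with $G=\chi(P)$, each $N_k$ has nontrivial intersection with one of the $n$ cyclic groups $\langle a_i\rangle$. It does so with only one, since it does not contain $\Z^2$. The $a_i$ are conjugate in $B$, and $B$ permutes the $N_k$, so every $\langle a_i\rangle$ occurs. By counting, each $\langle a_i\rangle$ has nontrivial intersection with exactly one $N_k$, and this $N_k$ is therefore normalized by everything that commutes with $a_i$.

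It follows that the spins of the band normalize every $N_k$, and so lie in $\chi(P)$. The spins of all bands generate $P$, by Propositions \ref{prop:basic}(a), \ref{prop:spins}(b) and \ref{prop:bands}. Hence $P\subset\chi(P)$. Both groups have index $n!$ in $B$, so they are equal.
\end{proof}

\section{The main results}
\label{sec:mainresults}

As in \cite{iim}, the last ingredient is that an automorphism is determined by its restriction to one surface subgroup.

\begin{prop}
\label{prop:determined}
An automorphism $\chi$ of $P$ or of $B$ which fixes every element of $U_1$ is the identity.
\end{prop}

\begin{proof}
An element of $B$ which centralizes $U_1$ fixes $x_1$, because the $U_i$ are distinct, and it acts trivially on $\pi_1(R\cup\{x_1\},x_1)$. By the uniqueness in Theorem \ref{thm:dnb}, it is trivial.

For $f\in P$ and $u\in U_1$ we have $fuf^{-1}\in U_1$, and so
\[
fuf^{-1}=\chi(fuf^{-1})=\chi(f)\,u\,\chi(f)^{-1}.
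\]
Thus $f^{-1}\chi(f)$ centralizes $U_1$, and $\chi(f)=f$. So $\chi$ fixes every element of $P$. If $\chi$ is an automorphism of $B$, the same computation now applies to all $f\in B$, because $fuf^{-1}\in P$.
\end{proof}

\begin{proof}[Proof of Theorem 1]
Let $\chi$ be an automorphism of $P$. By Proposition \ref{prop:permutes}, it permutes the $U_i$. After composing it with conjugation by a suitable element of $B$, we may assume that $\chi(U_i)=U_i$ for all $i$.

For $j\ne1$, let $z_j\in U_1$ be a loop around $x_j$. Its normal closure in the free group $U_1$ is $U_1\cap U_j$, by Proposition \ref{prop:basic}(c). Since $\chi$ preserves $U_1$ and $U_1\cap U_j$, the element $\chi(z_j)$ has the same normal closure. By Theorem \ref{thm:magnus}, $\chi(z_j)$ is conjugate in $U_1$ to $z_j^{\pm1}$, so it is again a loop around $x_j$.

Theorem \ref{thm:dnb} now provides a homeomorphism $K$ of $R$ such that conjugation by $K$ agrees with $\chi$ on $U_1$. By Proposition \ref{prop:determined}, it agrees with $\chi$ on $P$.
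\end{proof}

\begin{proof}[Proof of Theorem 2]
Let $\chi$ be an automorphism of $B$. By Proposition \ref{prop:characteristic}, it restricts to an automorphism of $P$. By Theorem 1, this restriction is conjugation by a homeomorphism $K$ of $R$. By Proposition \ref{prop:determined}, conjugation by $K$ agrees with $\chi$ on all of $B$.
\end{proof}

\begin{thebibliography}{HMM}

\bibitem[A]{a} B. H. An, {\it Automorphisms of braid groups on orientable surfaces}, J. Knot Theory Ramifications 25 (2016); arXiv:1507.03312.

\bibitem[B]{b} J. S. Birman, {\it Braids, Links, and Mapping Class Groups}, Annals of Math. Studies 82, Princeton University Press, 1974.

\bibitem[BLM]{blm} J. S. Birman, A. Lubotzky and J. McCarthy, {\it Abelian and solvable subgroups of the mapping class group}, Duke Math. J. 50 (1983), 1107--1120.

\bibitem[BM]{bm} T. Brendle and D. Margalit, {\it Normal subgroups of mapping class groups and the metaconjecture of Ivanov}, J. Amer. Math. Soc. 32 (2019), 1009--1070.

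\bibitem[C]{c} L. Chen, {\it Surjective homomorphisms between surface braid groups}, Israel J. Math. 232 (2019); arXiv:1704.05142.

\bibitem[CS]{cs} L. Chen and N. Salter, {\it Holomorphic maps between configuration spaces of Riemann surfaces}, arXiv:2301.08333.

\bibitem[FM]{fm} B. Farb and D. Margalit, {\it A Primer on Mapping Class Groups}, Princeton Math. Series 49, Princeton University Press, 2012.

\bibitem[HMM]{hmm} Y. Hoshi, A. Minamide and S. Mochizuki, {\it Group-theoreticity of numerical invariants and distinguished subgroups of configuration space groups}, Kodai Math. J. 45 (2022).

\bibitem[IIM]{iim} E. Irmak, N. V. Ivanov and J. D. McCarthy, {\it Automorphisms of surface braid groups}, arXiv:math/0306069.

\bibitem[I]{i} N. V. Ivanov, {\it Permutation representations of braid groups of surfaces}, Math. USSR-Sb. 71 (1992), 309--318.

\bibitem[KY]{ky} Y. Kida and S. Yamagata, {\it Commensurators of surface braid groups}, J. Math. Soc. Japan 63 (2011), 1391--1435.

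\bibitem[LS]{ls} R. C. Lyndon and P. E. Schupp, {\it Combinatorial Group Theory}, Springer-Verlag, 1977.

\bibitem[M]{ma} W. Magnus, {\it \"Uber diskontinuierliche Gruppen mit einer definierenden Relation (Der Freiheitssatz)}, J. Reine Angew. Math. 163 (1930), 141--165.

\bibitem[MT]{mt} S. Mochizuki and A. Tamagawa, {\it The algebraic and anabelian geometry of configuration spaces}, Hokkaido Math. J. 37 (2008), 75--131.

\end{thebibliography}

\end{document}
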